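\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\vol}{\operatorname{vol}}

\title[The Noether inequality for $3$-folds]
{A short proof of the Noether inequality for algebraic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

J.~A.~Chen, M.~Chen and C.~Jiang \cite{CCJ,Add} showed that
$\vol(X)\geq \frac43p_g(X)-\frac{10}3$ for a projective $3$-fold $X$ of
general type with $p_g(X)\leq 4$ or $p_g(X)\geq 11$, the first range being
taken from \cite{Chen07}. M.~Chen, Y.~Hu and C.~Jiang \cite{CHJ} later settled
the range $5\leq p_g(X)\leq 10$. Examples of Kobayashi \cite{Kob} show that the
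bound is sharp.

This note gives a short proof which covers all values of $p_g$ at once and
does not rely on any result of those papers.

\begin{thm}\label{main}
Every projective $3$-fold $X$ of general type satisfies
$$\vol(X)\geq \frac43p_g(X)-\frac{10}3.$$
\end{thm}

The ground field is $\bC$, and the terminology is that of \cite{KM}. The
invariants $p_g$ and $\vol$ of a variety are computed on a smooth projective
model. A fibration is a surjective morphism with connected fibers. Besides
classical facts on curves and surfaces, we use the following textbook results.
\begin{itemize}
\item The existence of relative minimal models in dimension $3$, the cone and
contraction theorems \cite[Theorem 3.7]{KM}, and the fact that a terminal
$3$-fold has isolated singularities \cite[Corollary 5.18]{KM}.
\item Grauert--Riemenschneider vanishing: $R^i\psi_*\omega_V=0$ for $i>0$ if
$\psi$ is a birational morphism from a smooth projective variety $V$ onto a
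projective variety \cite[Corollary 2.68]{KM}.
\item The volume of a $\bQ$-Cartier divisor depends only on its numerical
class, does not decrease when an effective divisor is added, and is the top
self-intersection number if the divisor is nef \cite[\S 2.2.C]{Laz}. If $P$ and
$Q$ are nef $\bQ$-Cartier divisors on a projective $3$-fold, then Siu's
inequality \cite[Theorem 2.2.15, Example 2.2.33]{Laz} reads
\begin{equation}\label{siu}
\vol(P-Q)\geq P^3-3(P^2\cdot Q).
\end{equation}
\end{itemize}

The simplification comes from the second part of the next statement.

\begin{prop}\label{pencil}
Let $W$ be a smooth projective $3$-fold of general type and $f:W\to B$ a
fibration onto a smooth curve, with general fiber $F$. Suppose that
$|K_W-f^*A|\neq\emptyset$ for a divisor $A$ of degree $a\geq 1$ on $B$. Then
\begin{enumerate}
\item $\vol(W)\geq \frac{a^3}{(a+1)^2}\vol(F)$;
\item if $\vol(F)=1$, then $\vol(W)\geq \frac43a-2$.
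\end{enumerate}
\end{prop}

Canonical pencils with $\vol(F)=1$ are the hard part of the earlier proofs,
which separate the cases $p_g(F)=1$ and $p_g(F)=2$. For $p_g(F)=2$, the papers
\cite{CCJ,Add} first make the pencil free on a minimal model, by the
connectedness lemma and Koll\'ar's bound for the global log canonical threshold
of the fiber. This is where $p_g(X)\geq 11$ is needed. They then treat some
exceptional cases by weak positivity. The proof in \cite{CHJ} instead studies
pluricanonical systems along $F$ by means of a theorem of
Catanese--Chen--Zhang \cite[Theorem 3.2]{CCZ} on adjoint systems of such
surfaces. It also yields a better slope for these pencils, which we do not
recover.

We work on a relative minimal model $Y$ over $B$ and do not ask $K_Y$ to be
nef. The divisor $K_Y+F$ is always nef, and \eqref{siu} controls the volume lost
in subtracting $F$ again. Part (2) then follows from adjunction on a single
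component of a canonical divisor. Neither $p_g(F)$ nor the classification of
the fibers plays any role.

Several ideas are borrowed. The use of a terminal model carrying the fibration
on which $K+F$ is nef comes from \cite[Proposition 3.1]{CHJ}, where nefness over
a minimal model of $W$ is obtained by a different method. The bound on extremal
curves in Claim \ref{nef} is Mori's \cite[\S 2]{Mori}. Part (1) also follows
from \cite[Corollary 2.3]{CCJ}, which rests on Kawamata's extension theorem.
When $|K_X|$ is not composed with a pencil, we follow \cite{CCJ} in reducing to
an inequality for surfaces. Its essential case is \cite[Proposition 2.9]{CCJ},
whose proof we include in condensed form. Our adjunction argument for (2) is a
higher-dimensional analogue of that proof.

\begin{prop}\label{surface}
Let $S$ be a smooth projective surface of general type and $|H|$ a base point
free linear system of dimension $n\geq 1$ on $S$. If $|K_S-2H|\neq\emptyset$,
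then $\vol(S)\geq \frac83(2n-1)$.
\end{prop}

We first deduce the theorem from these two propositions.

\begin{proof}[Proof of Theorem \ref{main}]
Put $p=p_g(X)$. The right-hand side is negative for $p\leq 2$, so let $p\geq3$.
Choose a smooth projective model $W$ of $X$ with $K_W\sim M+Z$, where $|M|$ is
base point free, $h^0(W,M)=p$, and $Z\geq 0$. A general member of a covering
family of surfaces in $W$ is of general type, because $K_W$ is big.

Suppose that $|M|$ maps $W$ onto a curve, and let $f:W\to B$ be given by the
Stein factorization. Then $M\sim f^*A$ with $h^0(B,A)=p$, so
$a=\deg A\geq p-1$. The volume of a general fiber $F$ is a positive integer.
Apply Proposition \ref{pencil}(2) if $\vol(F)=1$, and Proposition
\ref{pencil}(1) if $\vol(F)\geq 2$. Since
$$\frac{2a^3}{(a+1)^2}-\Big(\frac43a-2\Big)
=\frac{2(a^3-a^2+4a+3)}{3(a+1)^2}>0,$$
both cases give $\vol(X)\geq\frac43a-2\geq\frac43p-\frac{10}3$.

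Suppose now that the image of $|M|$ has dimension at least $2$. By Bertini's
theorem, a general $S\in|M|$ is smooth and irreducible, and a general pencil in
$|M|$ has a smooth base curve. Let $\beta:W'\to W$ be the blow-up of this curve,
with exceptional divisor $E$. The pencil becomes a fibration $W'\to\bP^1$ with
general fiber $F\simeq S$, and $K_{W'}-F\sim\beta^*Z+2E$. Hence Proposition
\ref{pencil}(1) with $a=1$ gives $\vol(X)\geq\frac14\vol(S)$. For $H=M|_S$, the
system $|H|$ is base point free of dimension at least $p-2$, and
$K_S\sim 2H+Z|_S$. By Proposition \ref{surface},
$$\vol(X)\geq\frac14\cdot\frac83(2p-5)=\frac43p-\frac{10}3.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{surface}]
If $H^2>0$, then $n\geq2$ and a general $C\in|H|$ is smooth and irreducible.
The divisor $H|_C$ is special, as $K_C-H|_C\sim K_S|_C$ and
$|K_S|\neq\emptyset$. Since $h^0(C,H|_C)\geq n$, Clifford's theorem gives
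$H^2\geq 2(n-1)$. Thus
$$\vol(S)\geq 4H^2\geq 8(n-1)\geq\tfrac83(2n-1).$$

If $H^2=0$, then $H$ is numerically a sum of at least $n$ fibers of a fibration
of $S$ over a curve. Let $K$ be the canonical divisor of the minimal model of
$S$, and $C$ the image of a general fiber on that model. Then $K$ and $C$ are
nef, $(K\cdot C)>0$, and
$$K\equiv 2nC+G$$
for an effective integral divisor $G$. If $(K\cdot C)\geq3$, then $K^2\geq 6n$,
which suffices. Otherwise $2nC^2\leq(K\cdot C)\leq2$. As $(K\cdot C)+C^2$ is
even, this forces $C^2=0$ and $(G\cdot C)=(K\cdot C)=2$.

We check that every component $\Gamma$ of $G$ satisfies
$$3(K\cdot\Gamma)\geq(2n-4)(C\cdot\Gamma).$$
This is clear if $(C\cdot\Gamma)=0$. If $(C\cdot\Gamma)\geq1$, then the
coefficient $m$ of $\Gamma$ in $G$ is at most $2$. From
$(K\cdot\Gamma)\geq 2n(C\cdot\Gamma)+m\Gamma^2$ and
$\Gamma^2\geq-2-(K\cdot\Gamma)$ we get
$$3(K\cdot\Gamma)\geq(m+1)(K\cdot\Gamma)\geq 2n(C\cdot\Gamma)-2m
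\geq(2n-4)(C\cdot\Gamma).$$
Summing over $G$ gives $3(K\cdot G)\geq 4n-8$, and so
$\vol(S)=K^2=4n+(K\cdot G)\geq\frac83(2n-1)$.
\end{proof}

It remains to establish Proposition \ref{pencil}.

\begin{proof}[Proof of Proposition \ref{pencil}]
Run a $K_W$-minimal model program over $B$. It ends with a fibration
$f_0:Y\to B$, where $Y$ is projective, $\bQ$-factorial and terminal, $K_Y$ is
$f_0$-nef, and $\vol(K_Y)=\vol(W)$. A general fiber $F_0$ of $f_0$ avoids the
singular points of $Y$ and is the smooth minimal model of $F$. Pushing forward a
member of $|K_W-f^*A|$, we obtain an effective integral Weil divisor $D$ with
$K_Y\equiv aF_0+D$. Set
$$L=K_Y+F_0\equiv(a+1)F_0+D.$$
Since $L|_{F_0}\equiv K_{F_0}$, we have
\begin{equation}\label{L3}
(L^2\cdot F_0)=\vol(F),\qquad L^3=(a+1)\vol(F)+(L^2\cdot D).
\end{equation}

\begin{claim}\label{nef}
The divisor $L$ is nef.
\end{claim}

\begin{proof}
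As $F_0$ is nef, the cone theorem reduces us to showing that $L$ is
non-negative on each $K_Y$-negative extremal ray. Let $\phi:Y\to Y'$ be the
contraction of such a ray, and $\Gamma$ an integral curve contracted by $\phi$.
Since $K_Y$ is big, $\phi$ is birational. Since $K_Y$ is $f_0$-nef, no curve is
contracted by both $\phi$ and $f_0$. Hence the fibers of $\phi$ have dimension
at most $1$, and $(F_0\cdot\Gamma)\geq1$. It is therefore enough to prove that
$(K_Y\cdot\Gamma)\geq-1$.

For a resolution $\rho:V\to Y$ we have $\rho_*\omega_V=\omega_Y$. The Leray
spectral sequence and Grauert--Riemenschneider vanishing give
$$R^1\phi_*\omega_Y\subseteq R^1(\phi\circ\rho)_*\omega_V=0.$$
Also $R^2\phi_*$ vanishes on all coherent sheaves, by the bound on the fibers.
So $R^1\phi_*$ vanishes on every quotient of $\omega_Y$.

Let $\mu:\widetilde\Gamma\to\Gamma\subset Y$ be the normalization and put
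$\LL=\mu^*\omega_Y/\text{torsion}$. This is a line bundle, because $Y$ is smooth
at the generic point of $\Gamma$. The cokernel of $\omega_Y\to\mu_*\LL$ has
finite support. Hence $R^1\phi_*(\mu_*\LL)=0$, that is,
$H^1(\widetilde\Gamma,\LL)=0$. By Riemann--Roch,
$\deg\LL\geq g(\widetilde\Gamma)-1\geq-1$. Finally, choose $r>0$ with $rK_Y$
Cartier. The natural map $\omega_Y^{\otimes r}\to\OO_Y(rK_Y)$ induces a non-zero
map $\LL^{\otimes r}\to\mu^*\OO_Y(rK_Y)$, and so
$(K_Y\cdot\Gamma)\geq\deg\LL\geq-1$.
\end{proof}

Now $K_Y\equiv\frac a{a+1}L+\frac1{a+1}D$, so Claim \ref{nef} and \eqref{L3}
give
$$\vol(W)\geq\Big(\frac a{a+1}\Big)^3L^3\geq\frac{a^3}{(a+1)^2}\vol(F).$$
This is (1).

For the rest of the proof, let $\vol(F)=1$. By \eqref{siu} and \eqref{L3},
\begin{equation}\label{reduction}
\vol(W)=\vol(L-F_0)\geq L^3-3=a-2+(L^2\cdot D).
\end{equation}
So we have to show that $(L^2\cdot D)\geq a/3$.

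For each component $D_i$ of $D$, the number
$(L\cdot F_0\cdot D_i)=(K_{F_0}\cdot D_i|_{F_0})$ is a non-negative integer, and
$(L\cdot F_0\cdot D)=K_{F_0}^2=1$. Hence $D$ has a component $T$ of coefficient
$1$ with $(L\cdot F_0\cdot T)=1$. Take a resolution $\nu:\widetilde T\to T$, and
put $N=\nu^*L$ and $h=f_0\circ\nu:\widetilde T\to B$. Then $N$ is a nef
$\bQ$-divisor of degree $1$ on the fibers of $h$. The connected components of a
general fiber of $h$ are numerically equivalent to each other, and $N$ has
integral degree on them because $L$ is Cartier near $F_0$. So there is only one
such component, and $h$ is a fibration.

We bound $(K_{\widetilde T}\cdot N)$ from above and from below.

\begin{claim}\label{upper}
$(K_{\widetilde T}\cdot N)\leq 2N^2-(a+2)$.
\end{claim}

\begin{proof}
Let $H$ be a general member of a very ample linear system on $Y$. By Bertini's
theorem, $H$ is a smooth surface in the smooth locus of $Y$, the curve
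$T\cap H$ is integral, and $\nu^*H$ is its normalization. Adjunction on $H$ and
on $\widetilde T$ gives
\begin{align*}
((K_Y+T+H)\cdot T\cdot H)&=2p_a(T\cap H)-2\\
&\geq 2g(\nu^*H)-2=((K_{\widetilde T}+\nu^*H)\cdot\nu^*H).
\end{align*}
Thus $((K_Y+T)\cdot T\cdot H)\geq(K_{\widetilde T}\cdot\nu^*H)$. This inequality
is linear in $H$, and the nef class $L$ is a limit of ample $\bQ$-divisor
classes. So it also holds with $L$ in place of $H$.

The divisor $D-T$ is effective and $\bQ$-Cartier, and its support does not
contain $T$. Hence $((D-T)\cdot T\cdot L)\geq0$. Since
$K_Y+D\equiv 2L-(a+2)F_0$, we conclude that
$$(K_{\widetilde T}\cdot N)\leq((K_Y+D)\cdot T\cdot L)=2N^2-(a+2).\qedhere$$
\end{proof}

\begin{claim}\label{lower}
Let $S\to B$ be a fibration from a smooth projective surface onto a smooth
curve, with general fiber $C$. If $P$ is a nef $\bQ$-divisor on $S$ with
$(P\cdot C)=1$, then $((K_S+P)\cdot P)\geq-2$.
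\end{claim}

\begin{proof}
Suppose that $\tau:S\to S'$ contracts a $(-1)$-curve $E$ lying in a fiber. Then
$P'=\tau_*P$ is nef of degree $1$ on the fibers, and $P=\tau^*P'-mE$, where
$0\leq m=(P\cdot E)\leq(P\cdot C)=1$. We have
$$((K_S+P)\cdot P)=((K_{S'}+P')\cdot P')+m(1-m).$$
As $m(1-m)\geq0$, we may assume that no fiber contains a $(-1)$-curve.

If $g(C)=0$, then $S$ is a $\bP^1$-bundle over $B$, and $P\equiv\Sigma+bC$ for a
section $\Sigma$ and some $b\in\bQ$. Since $(K_S\cdot C)=-2$, we find
$$((K_S+P)\cdot P)=((K_S+\Sigma)\cdot\Sigma)=2g(B)-2\geq-2.$$

If $g(C)\geq1$, then $K_S$ is nef over $B$. As $S\not\simeq\bP^2$, every
$K_S$-negative extremal ray is spanned by a curve $\ell$ with
$(K_S\cdot\ell)\geq-2$ \cite[Theorem 1.28]{KM}. Such a curve does not lie in a
fiber, so $(C\cdot\ell)\geq1$. By the cone theorem, $K_S+2C$ is nef. Therefore
$(K_S\cdot P)\geq-2$, and $P^2\geq0$ gives the assertion.
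\end{proof}

Claim \ref{lower} for $(\widetilde T,N)$ and Claim \ref{upper} together give
$$-2-N^2\leq(K_{\widetilde T}\cdot N)\leq 2N^2-(a+2),$$
that is, $N^2\geq a/3$. As $L$ is nef, $(L^2\cdot D)\geq(L^2\cdot T)=N^2$.
Substituting into \eqref{reduction}, we obtain
$$\vol(W)\geq a-2+\frac a3=\frac43a-2.\qedhere$$
\end{proof}

\begin{thebibliography}{9}

\bibitem{CCZ} F.~Catanese, M.~Chen, D.-Q.~Zhang, \emph{The Noether inequality
for smooth minimal $3$-folds}, Math. Res. Lett. \textbf{13} (2006), 653--666.

\bibitem{CCJ} J.~A.~Chen, M.~Chen, C.~Jiang, \emph{The Noether inequality for
algebraic $3$-folds} (with an appendix by J.~Koll\'ar), Duke Math. J.
\textbf{169} (2020), 1603--1645; arXiv:1803.05553.

\bibitem{Add} J.~A.~Chen, M.~Chen, C.~Jiang, \emph{Addendum to ``The Noether
inequality for algebraic $3$-folds''}, Duke Math. J. \textbf{169} (2020),
2199--2204.

\bibitem{Chen07} M.~Chen, \emph{A sharp lower bound for the canonical volume of
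$3$-folds of general type}, Math. Ann. \textbf{337} (2007), 887--908.

\bibitem{CHJ} M.~Chen, Y.~Hu, C.~Jiang, \emph{The Noether inequality for
threefolds and three moduli spaces with minimal volumes}, arXiv:2407.01276.

\bibitem{Kob} M.~Kobayashi, \emph{On Noether's inequality for threefolds},
J. Math. Soc. Japan \textbf{44} (1992), 145--156.

\bibitem{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I},
Ergeb. Math. Grenzgeb. (3) \textbf{48}, Springer, 2004.

\bibitem{Mori} S.~Mori, \emph{Flip theorem and the existence of minimal models
for $3$-folds}, J. Amer. Math. Soc. \textbf{1} (1988), 117--253.

\end{thebibliography}

\end{document}
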